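\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\bx{\mathbf{x}}
\def\rat{\dashrightarrow}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\rad{\operatorname{rad}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\Large \bf Rational superposition rules for Lie and}
\vskip 0.25cm
\centerline{\Large \bf Lie--Hamilton systems: existence and obstructions}
\vskip 0.75cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study when the general solution of a system of first-order differential equations is a rational function of finitely many particular solutions and some constants. For transitive systems, this happens if and only if the Vessiot--Guldberg Lie algebra comes from an action of an algebraic group. We construct such a rule with the least possible number of particular solutions. Among linear groups, transitivity can be dropped exactly for those that are special in the sense of Serre. A transitive Lie--Hamilton system with rational Hamiltonians has a rational rule if and only if its momentum map is unramified. We then show that such rules cannot in general be obtained by inverting rational constants of motion. The equation $\dot g=A(t)g-gB(t)$ on $SL_r$ has a rational rule whose free constants are rational constants of motion if and only if $r$ is square-free. The same holds for two families of Lie--Hamilton systems, one of them with simple Lie--Hamilton algebras. Applications include Kummer--Schwarz equations, Smorodinsky--Winternitz systems and Riccati equations on flag varieties.
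\end{abstract}

{\bf AMS:} 34A26 (primary) 14L30, 14E08, 16K20, 70G45 (secondary)

\section{Introduction}

A superposition rule turns finitely many particular solutions of a system of differential equations into its general solution. By the {\it Lie--Scheffers Theorem} \cite{LS,CGM07}, the systems having one are those governed by a finite-dimensional Lie algebra of vector fields, called a {\it Vessiot--Guldberg Lie algebra}. They are known as {\it Lie systems} \cite{Diss,Guide}. The theorem is local and gives no formula, so much of the theory has been devoted to finding formulas.

Winternitz and his collaborators derived them, one family at a time, for matrix Riccati equations and other systems on homogeneous spaces \cite{AHW82,HWA83,SW84}. The general method has two steps. One finds constants of motion for several copies of the system, and then one solves for one copy in terms of the others. Ballesteros, Cari\~nena, Herranz, de Lucas and Sard\'on \cite{BCHLS} carried out the first step algebraically for {\it Lie--Hamilton systems} \cite{CLS13}, by applying a coproduct to Casimir functions. Their technique has since been extended to other geometric structures \cite{Guide}. In their examples, the second step leads to square roots and to a quartic equation. One would like to know whether such irrationalities come from the chosen constants of motion or from the system itself.

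The closest general result is due to Bl\'azquez-Sanz and Morales-Ruiz \cite{BM10}. They characterised the systems with a global analytic superposition rule. They also proved that a rational rule whose constants correspond bijectively to the solutions forces the system to come from an algebraic group action. To our knowledge, the converse of the latter statement has not been settled.

An example shows what is at stake. Consider
\begin{equation}\label{SL}
\frac{{\rm d}g}{{\rm d}t}=A(t)g-gB(t),\qquad g\in SL_r,
\end{equation}
where $A(t)$ and $B(t)$ are traceless. Take three generic solutions $g_1,g_2,g_3$ and put $y=g_1^{-1}g_2$ and $z=g_1^{-1}g_3$. The matrices $g_1y^iz^j$, with $0\le i,j<r$, form a basis of the matrix solutions. The coordinates of $g$ in this basis are rational constants of motion. They are not free constants, since they are tied by $\det g=1$. The constraint can be imposed by extracting an $r$-th root. It can also be imposed rationally, by writing
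\begin{equation}\label{SLrule}
g=g_1\frac{w^r}{\det w},\qquad w=\sum_{i,j=0}^{r-1}k_{ij}y^iz^j,
\end{equation}
but then the $k_{ij}$ cannot be recovered rationally from the solutions. We shall see that a rule which is rational in both directions exists only for square-free $r$.

Our first main result is a Lie--Scheffers Theorem for rational rules (Theorem \ref{main}). A transitive system has a rational superposition rule if and only if it comes from an algebraic group action. The proof constructs the rule directly, without passing through constants of motion, and the number of particular solutions is optimal. We also determine the linear groups for which transitivity is unnecessary (Theorem \ref{special}). For transitive Lie--Hamilton systems the criterion becomes a property of the momentum map (Theorem \ref{LH}), and no Casimir function is needed.

Our second main result is that the two-step method has an intrinsic limit (Theorem \ref{obstruction}). For (\ref{SL}), and for two families of Lie--Hamilton systems, the free constants of every rational rule are algebraic functions of degree divisible by $r/\rad(r)$, where $\rad(r)$ is the product of the primes dividing $r$. This divisor is the best possible. Hence the converse of the theorem of \cite{BM10} is true for transitive systems if the constants need not be unique, and false if they must be.

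Both results come from viewing a rational rule as a parametrisation of a twisted form of the phase space. Twisting is a standard tool in equivariant birational geometry \cite{DR15,KT26}. The failure of rationality behind our obstruction goes back to Platonov and Voskresenskii \cite{Pl76,Vo98} (see also \cite{Me93}). What we add is the link with superposition rules and the theorems that follow from it.

Section 2 collects the algebraic results that we quote. Section 3 defines rational rules and relates them to twisted forms. Section 4 contains the existence theorems, and Section 5 treats Lie--Hamilton systems. The obstruction is established in Section 6. Section 7 is devoted to examples and Section 8 to the remaining questions. One technical proof is left to the Appendix.

\section{Preliminaries}

Varieties are irreducible and complex unless another field is indicated. A property is {\it generic} if it holds on a dense Zariski-open set. Real systems are treated through their complexifications.

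A {\it system} $X$ on a variety $N$ of dimension $n\ge1$ is a family $\{X_t\}$ of rational vector fields. It stands for the equations ${\rm d}x/{\rm d}t=X_t(x)$. We write $V^X$ for the Lie algebra generated by the $X_t$, and we call $X$ {\it transitive} if $V^X$ spans the tangent space at a generic point. The diagonal prolongation of $X$ to a power of $N$ is denoted by $\widetilde X$, and points of $N^m$ by $\bx=(x_1,\ldots,x_m)$. Constants of motion are always $t$-independent. We freely replace $N$ by a birational variety.

We use the following form of Weil's regularisation theorem \cite{We55,Ca14}. Let $\cB$ be a group of birational transformations of $N$ whose graphs have bounded degree in some projective embedding. Then $\cB$ is contained in an algebraic group acting faithfully on a variety birational to $N$.

Let $G$ be an algebraic group and $T$ a $G$-torsor over a field $K\supset\C$. Every quasi-projective $G$-variety $Y$ has a {\it twisted form} ${}^TY=(T\times Y)/G$. This is a $K$-variety which becomes isomorphic to $Y$ over $\overline K$. We need three standard facts \cite{DR15,Se97}.
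\begin{itemize}
\item[(T1)] Twisting applies to products, invariant subvarieties and equivariant rational maps, and it preserves dominance and degrees. It takes a trivial $G$-variety $Y$ to $Y_K$, and a linear representation to a $K$-vector space.
\item[(T2)] Suppose that the generic point of a $G$-variety $Z$ has trivial stabiliser. Then the generic fibre $T$ of its rational quotient is a torsor over $K=\C(Z)^G$. The $K$-rational maps ${}^TY\rat{}^TY'$ correspond to the equivariant rational maps $Z\times Y\rat Y'$. In particular, the $K$-points of ${}^TY$ are the {\it covariants}, i.e.~the equivariant rational maps $Z\rat Y$.
\item[(T3)] Let $G$ be linear, let $H$ be a closed subgroup, and let $M$ be a {\it Levi subgroup} of $H$, i.e.~a complement to its unipotent radical. If ${}^T(G/H)$ has a $K$-point, then $T$ is induced from an $H$-torsor. It is then induced from an $M$-torsor, because unipotent groups have trivial Galois cohomology in characteristic zero. Twisting by $T$ and by this $M$-torsor give the same result.
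\end{itemize}

The $PGL_r$-torsors over $K$ correspond to the central simple $K$-algebras $\cA$ of degree $r$. The twisted form of $SL_r$, with the conjugation action, is the group $SL_1(\cA)$ of elements of reduced norm one. It is unirational, so its $K$-points are Zariski-dense. The {\it reduced Whitehead group} is the Abelian group
\[
SK_1(\cA)=SL_1(\cA)(K)/[\cA^*,\cA^*].
\]
It has the following properties.
\begin{itemize}
\item[(S1)] If the index of $\cA$ is square-free, then $SK_1(\cA)$ is trivial \cite{Wa50}, \cite[\S23]{Dr83}.
\item[(S2)] If a $K$-rational map $\A^1\rat SL_1(\cA)$ is defined at $0$ and $1$, then its values at these points have the same class in $SK_1(\cA)$ \cite[\S18]{Vo98}.
\item[(S3)] For a finite extension $K'/K$, the kernel of $SK_1(\cA)\to SK_1(\cA_{K'})$ is killed by $[K':K]$ \cite[\S\S22--23]{Dr83}.
\end{itemize}

\section{Lie systems and rational superposition rules}

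\begin{definition}\label{rule}
A {\it rational superposition rule} for $X$ with $m\geq 1$ particular solutions is a rational map $\Phi:N^m\times P\rat N$, where $P$ is a variety, such that:
\begin{enumerate}
\item[(i)] for every $t$, the map $\Phi$ relates $\widetilde X_t$, extended by zero along $P$, to $X_t$;
\item[(ii)] the map $\widehat\Phi:N^m\times P\rat N^m\times N$ given by $\widehat\Phi(\bx,k)=(\bx,\Phi(\bx;k))$ is dominant.
\end{enumerate}
The rule is {\it numerical} if $P=\C^s$ for some $s$, and {\it one-to-one} if $\widehat\Phi$ is birational.
\end{definition}

Condition (i) says that $\Phi(\bx(t);k)$ is a solution whenever $x_1(t),\ldots,x_m(t)$ are. Condition (ii) says that the generic solution is obtained in this way. The next definition measures how hard it is to recover $k$.

\begin{definition}
A {\it determination of the constants} of $\Phi$ is a subvariety $\Sigma\subset N^m\times P$ which meets the domain of $\Phi$, is tangent to every $\widetilde X_t$, and is mapped by $\widehat\Phi$ dominantly to $N^m\times N$ with finite degree. This degree is called the {\it degree} of $\Sigma$. The rule is {\it invertible} if it has a determination of degree one. The {\it index} $\iota(X)$ is the greatest common divisor of the degrees of all determinations of all numerical rules for $X$.
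\end{definition}

Thus $\Phi$ is invertible precisely when there is a rational map $F:N^m\times N\rat P$, whose components are constants of motion for $\widetilde X$, such that $\Phi(\bx;F(\bx,x))=x$. If $\dim P=n$, the only determination is $N^m\times P$. Its degree is the number of values of $k$ giving a generic solution.

\begin{definition}
The system $X$ is {\it algebraic} if, after a birational change of $N$, the elements of $V^X$ are fundamental vector fields of a faithful action of an algebraic group. The smallest closed subgroup $G$ whose Lie algebra contains $V^X$ is the {\it group} of $X$. We write $b(X)$ for the least $m\geq1$ such that the generic point of $N^m$ has trivial stabiliser in $G$.
\end{definition}

The group $G$ is connected. The number $b(X)$ is finite, because adding a generic point lowers the dimension of an infinite stabiliser and kills a finite one. It is the generic base size of \cite{BGS17}. If $V^X$ is the whole Lie algebra of $G$, the same argument shows that $b(X)$ exceeds by at most one the number of solutions needed for a local superposition rule.

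\begin{lemma}\label{hull}
Let $X$ be algebraic with group $G$. A closed subvariety of a $G$-variety is $G$-stable if and only if the vector fields coming from $V^X$ are tangent to it. In particular, condition (i) of Definition \ref{rule} means that $\Phi(g\bx;k)=g\Phi(\bx;k)$ for $g\in G$.
\end{lemma}
\begin{proof}
The stabiliser of the subvariety is a closed subgroup, and its Lie algebra consists of the fundamental vector fields tangent to the subvariety. This gives the first claim. The second follows by applying it to the graph of $\Phi$.
\end{proof}

Given a rational rule $\Phi$, let $\cB$ be the group of birational transformations $g$ of $N$ that satisfy $\Phi(g\bx;k)=g\Phi(\bx;k)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{flow}
For each $t$, there is a non-empty open set $\Omega\subset N$, in the classical topology, on which the flow of $X_t$ at every small time $s$ agrees with an element $g_s\in\cB$.
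\end{lemma}

For one-to-one rules, the first assertion below is proved in \cite{BM10}. The idea goes back to Painlev\'e (see \cite{Um90}).

\begin{proposition}\label{necessary}
If $X$ has a rational superposition rule with $m$ particular solutions, then $X$ is algebraic and $m\geq b(X)$.
\end{proposition}
\begin{proof}
Let $g\in\cB$. For generic $\bx$, the graph of $g$ is the closure of the image of
\[
k\longmapsto(\Phi(\bx;k),\Phi(g\bx;k)).
\]
In fixed projective embeddings, this map is given by polynomials in $k$ whose degrees do not depend on $g$. Hence the graphs have bounded degree. By Weil's theorem, we may assume that $\cB$ lies in an algebraic group $G'$ acting faithfully on $N$.

Take $\Omega$ and $g_s$ as in Lemma \ref{flow}. Since $\Omega$ is Zariski-dense, some tuple $\mathbf z\in\Omega^l$ has trivial stabiliser in $G'$. The orbit map of $\mathbf z$ embeds $G'$ in $N^l$, and $g_s\mathbf z$ is holomorphic in $s$. So $g_s$ is a holomorphic curve in $G'$ through the identity, and $X_t$ is the fundamental vector field of its velocity. Therefore $X$ is algebraic.

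By Lemma \ref{hull}, the stabiliser of a generic $\bx$ in the group of $X$ fixes the points $\Phi(\bx;k)$. These are dense in $N$, so the stabiliser is trivial.
\end{proof}

Now let $X$ be algebraic with group $G$, and let $m\geq b(X)$. By (T2), the action on $N^m$ defines a torsor $T$ over the field
\[
K=\C(N^m)^G
\]
of rational constants of motion for $m$ copies of the system.

\begin{proposition}\label{dictionary}
Assume that $N=G/H$. The rational rules $\Phi:N^m\times P\rat N$ correspond to the dominant $K$-rational maps $\varphi:P_K\rat{}^TN$. One-to-one rules correspond to birational maps. Determinations of degree $d$ correspond to closed points of degree $d$ in the generic fibre of $\varphi$. If $G$ is linear, then $T$ is induced from a torsor under a Levi subgroup of $H$.
\end{proposition}
\begin{proof}
The first two claims follow from Lemma \ref{hull} and (T2). By the same lemma, determinations are $G$-stable. Since $G$ is connected, the $G$-stable subvarieties of $N^m\times P$ that dominate $N^m$ correspond to the subvarieties of $P_K$. Such a subvariety maps dominantly to ${}^TN$ with degree $d$ exactly when its generic point is a closed point of degree $d$ in the generic fibre of $\varphi$. Finally, the covariant $\bx\mapsto x_1$ is a $K$-point of ${}^TN$, so (T3) applies.
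\end{proof}

\section{A Lie--Scheffers Theorem for rational rules}

\subsection{Transitive systems}

We need a rational substitute for the exponential map. The classical Cayley transform is one for orthogonal and symplectic groups, but most groups have no birational analogue of it \cite{LPR06}. A dominant map is enough for us. We construct it through a Cartan subgroup, as in \cite{LPR06} and in the usual proof that linear groups are unirational \cite[\S18]{Bo91}.

Let $G\subset GL_d$ be a connected linear group with Lie algebra $\g$. Let $S$ be a maximal torus, with Lie algebra $\mathfrak s$, and let $\lambda_1,\ldots,\lambda_d$ be its weights on $\C^d$. The form
\[
(\mu,\nu)=\sum_i\lambda_i(\mu)\lambda_i(\nu)
\]
is positive definite on the cocharacters of $S$. So, for a suitable integer $q>0$, there are cocharacters $\lambda_i^\vee:\C^*\to S$ with $(\lambda_i^\vee,\cdot)=q\lambda_i$. The centraliser of $S$ is a Cartan subgroup $C=S\times C_u$, with $C_u$ unipotent and with Lie algebra $\mathfrak c=\mathfrak s\oplus\mathfrak c_u$. Define
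\begin{equation}\label{cayley}
c(\sigma+\nu)=\exp(\nu)\prod_{i=1}^d\lambda_i^\vee\bigl(1+\lambda_i(\sigma)\bigr),\qquad \sigma\in\mathfrak s,\quad\nu\in\mathfrak c_u.
\end{equation}

\begin{lemma}\label{cay}
The map (\ref{cayley}) extends to a dominant rational map $c:\g\rat G$ such that $c(\Ad_g\xi)=gc(\xi)g^{-1}$.
\end{lemma}
\begin{proof}
The normaliser $N_G(C)=N_G(S)$ permutes the pairs $(\lambda_i,\lambda_i^\vee)$, so (\ref{cayley}) is equivariant under it. The differential of (\ref{cayley}) at zero sends $\sigma+\nu$ to $\sum_i\lambda_i(\sigma)\lambda_i^\vee+\nu=q\sigma+\nu$. Hence (\ref{cayley}) is a dominant rational map $\mathfrak c\rat C$.

Cartan subalgebras are conjugate, and a generic element of $\g$ lies in exactly one of them. So $G\times^{N_G(C)}\mathfrak c\to\g$ is birational. The map $G\times^{N_G(C)}C\to G$ is dominant. Composing gives the required extension.
\end{proof}

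For $SL_d$ one obtains $c(\xi)=(1+\xi)^d/\det(1+\xi)$. For symplectic and orthogonal groups one recovers the Cayley transform $(1+\xi)(1-\xi)^{-1}$.

\begin{theorem}\label{main}
Let $X$ be a system with no non-constant rational constant of motion, for instance a transitive one. Then $X$ has a rational superposition rule if and only if it is algebraic. In that case the least number of particular solutions is $m=b(X)$, and it is attained by a rule with $\dim P=n$. If the group $G$ of $X$ is linear, this rule can be taken to be
\begin{equation}\label{formula}
x=c\bigl(E_0(\bx)+k_1E_1(\bx)+\cdots+k_nE_n(\bx)\bigr)\cdot x_1,
\end{equation}
for suitable covariants $E_0,\ldots,E_n:N^m\rat\g$.
\end{theorem}
\begin{proof}
Necessity and the bound $m\geq b(X)$ are given by Proposition \ref{necessary}. Conversely, let $X$ be algebraic and put $m=b(X)$. Every $G$-invariant rational function on $N$ is a constant of motion, and hence constant. By Rosenlicht's theorem \cite{Ro56}, $G$ has a dense orbit.

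Suppose that $G$ is linear. By (T1) and (T2), the covariants $N^m\rat\g$ form a $K$-vector space ${}^T\g$. The values of a basis $E'_1,\ldots,E'_s$ of this space at a generic $\bx$ form a basis of $\g$. Put
\[
\Phi(\bx;k)=c\Bigl(\sum_{a=1}^sk_aE'_a(\bx)\Bigr)\cdot x_1 .
\]
By Lemma \ref{cay}, this is a well-defined rational map with $\Phi(g\bx;k)=g\Phi(\bx;k)$. For generic $\bx$, its first factor runs over a dense subset of $G$, and $x_1$ lies in the dense orbit. So $\Phi$ is a rational rule. Choose a point $(\bx,k)$ at which $\partial\Phi/\partial k$ is surjective. Restrict the constants to an $n$-dimensional affine subspace through $k$ on which this derivative is bijective. The result has the form (\ref{formula}).

In general $G=ZL$, where $L$ is the largest connected linear subgroup of $G$ and $Z$ is the identity component of the centre \cite{Ro56}. Let $c$ be the map of Lemma \ref{cay} for $L$. It is $G$-equivariant, as $Z$ acts trivially on both $L$ and its Lie algebra. Take a basis $E'_a$ of the covariants with values in that Lie algebra. Then $z\,c(\sum_ak_aE'_a(\bx))\cdot x_1$ is a rational rule with constants $(z,k)\in Z\times\C^s$. As before, it can be restricted to an $n$-dimensional subvariety of constants.
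\end{proof}

Once the action is known, the covariants can be found without any integration. Let $Y\subset N^m$ be a subvariety that meets the orbit of a generic $\bx$ in a non-empty finite set of points $g_j^{-1}\bx$. For $f\in\C(Y)$ and $\xi\in\g$, the sum $\sum_jf(g_j^{-1}\bx)\Ad_{g_j}\xi$ is a covariant, and by interpolation such sums span ${}^T\g$. They are symmetric in the $g_j$, so elimination computes them. If the action is defined over $\mathbb R$, then a real matrix representation and real covariants give (\ref{formula}) real coefficients.

\subsection{Intransitive systems}

A linear group is {\it special} if all its torsors over fields containing $\C$ are trivial. By Serre and Grothendieck \cite{SG58}, a connected linear group is special if and only if the derived group of its Levi subgroup is a direct product of groups $SL_d$ and $Sp_{2d}$.

\begin{theorem}\label{special}
Let $G$ be a connected linear group. If $G$ is special, then every system $X$ with group $G$ has a one-to-one rational rule with $b(X)$ particular solutions. If $G$ is not special, then some system with group $G$ has no rational rule at all.
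\end{theorem}
\begin{proof}
Let $G$ be special and $m=b(X)$. Since $T$ is trivial, there is a rational map $\rho:N^m\rat G$ with $\rho(g\bx)=g\rho(\bx)$. The classical formula $\Phi(\bx;k)=\rho(\bx)k$, with $k\in N$, is then a one-to-one rule.

Suppose that $G$ is not special. By the above classification, its Levi subgroup has a torsion prime. Hence $G$ contains a finite Abelian subgroup $\Gamma$ that lies in no torus \cite{St75}. Write $\Gamma=\prod_i\Gamma_i$ with $\Gamma_i$ cyclic. Choose Galois coverings $Y_i\to B_i$ of smooth projective curves, with group $\Gamma_i$, having a totally ramified point and a base of genus at least two. They are obtained by adjoining a root of a function with a simple zero. Put
\[
Y=\prod_iY_i,\qquad N=(G\times Y)/\Gamma,\qquad \pi:N\to Y/\Gamma=\prod_iB_i.
\]
The variety $N$ is smooth and has a $\Gamma$-fixed point. The generic fibres of $\pi$ are free $G$-orbits. Let $X$ be a system on $N$ whose $X_t$ span all the fundamental vector fields.

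Assume that $X$ has a rational rule $\Phi$. There are only finitely many dominant rational maps from $P$ to each $B_i$ \cite{KO75}. So $\pi(\Phi(\bx;k))$ does not depend on $\bx$. Fixing a generic $k$, we obtain an equivariant rational map from $N^m$ to a free orbit, that is, to $G$. Compose it with the projection from $G$ to its complete flag variety.

A lemma of Koll\'ar and Szab\'o \cite[Proposition A.2]{RY00} states that if a finite Abelian group fixes a smooth point of a variety, then it has a fixed point on every complete variety receiving an equivariant rational map from it. Thus $\Gamma$ lies in a Borel subgroup of $G$. Being finite, it then lies in a torus, which is a contradiction.
\end{proof}

In particular, the hypothesis of Theorem \ref{main} cannot be removed even for $PGL_2$, the group of the Riccati equation.

\section{Rational rules for Lie--Hamilton systems}

Let $N$ carry a rational Poisson bivector. Suppose that each $X_t$ is the Hamiltonian vector field of a rational function $h_t$, and that the $h_t$ generate a finite-dimensional Lie algebra $\h$. We then call $X$ a {\it Lie--Hamilton system with rational Hamiltonians}, and $\h$ its {\it Lie--Hamilton algebra}. The {\it momentum map} $J:N\rat\h^*$ is defined by $\langle J(x),f\rangle=f(x)$. It relates Hamiltonian vector fields to the linear vector fields of the coadjoint action.

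We first give a criterion for one-to-one rules.

\begin{lemma}\label{linear}
Let $X$ have a linear group $G$, let $N=G/H$, and let $M$ be a Levi subgroup of $H$. If $N$ is $M$-equivariantly birational to a linear representation of $M$, then $X$ has a one-to-one numerical rule with $b(X)$ particular solutions. This hypothesis holds for the flag varieties and the adjoint orbits of a semisimple group.
\end{lemma}
\begin{proof}
By Proposition \ref{dictionary} and (T1), the twisted form ${}^TN$ is birational to a $K$-vector space. This gives the rule. For a flag variety, the exponential map identifies the big cell $M$-equivariantly with the nilradical of the opposite parabolic subalgebra.

Consider the adjoint orbit of $s+e$, where $s$ and $e$ are the semisimple and nilpotent parts. Let $L$ be the centraliser of $s$, and let $\g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$ be an associated parabolic decomposition. Complete $e$ to an $\mathfrak{sl}_2$-triple in $\mathfrak l$, taken to be zero if $e=0$. Grade $\mathfrak l$ by the semisimple element of the triple, and let $Q\subset L$ be the parabolic subgroup with Lie algebra $\mathfrak l_{\geq0}$.

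By Jacobson--Morozov theory \cite[Chapters 3--4]{CM93}, the group $H$ lies in $Q$, the orbit $Q\cdot e$ is open in $\mathfrak l_{\geq2}$, and we may take for $M$ the centraliser of the triple in $L$. Using the big cells of $G/L$ and $L/Q$, we find that
\[
(a^-,a^+,u,v)\longmapsto \exp(\ad a^-)\exp(\ad a^+)\exp(\ad u)(s+v)
\]
is a birational map from $\mathfrak n^-\oplus\mathfrak n^+\oplus\mathfrak l_{<0}\oplus\mathfrak l_{\geq2}$ to the orbit. The group $M$ preserves the four summands and fixes $s$, so this map is $M$-equivariant.
\end{proof}

We say that a dominant rational map $N\rat\cO$ is {\it unramified} if it becomes a finite unramified covering after a birational change of $N$.

\begin{theorem}\label{LH}
Let $X$ be a transitive Lie--Hamilton system with rational Hamiltonians. Then:
\begin{enumerate}
\item[(i)] $J$ is a dominant map of finite degree to a coadjoint orbit $\cO$, which is an algebraic variety. A rule of the form (\ref{formula}) expresses $J(x)$ rationally in terms of $J(x_1),\ldots,J(x_m)$ and $n$ constants.
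\item[(ii)] $X$ has a rational superposition rule if and only if $J:N\rat\cO$ is unramified.
\item[(iii)] If $\h$ is reductive and $J:N\rat\cO$ is birational, then $X$ has a one-to-one numerical rule with $b(X)$ particular solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The Hamiltonian vector fields of $\h$ span the generic tangent space. So the differentials of the functions in $\h$ span the cotangent space, and the closure of $J(N)$ has dimension $n$. Let $G_0\subset GL(\h^*)$ be the smallest algebraic group whose Lie algebra contains $\ad^*\h$. As in Lemma \ref{hull}, it preserves this closure, and by transitivity it has a dense orbit $\cO$ there.

Since $G_0$ normalises $\ad^*\h$, the latter spans every tangent space of $\cO$. So $\cO$ is a coadjoint orbit. It spans $\h^*$, because the elements of $\h$ are functions on $N$, and hence $G_0$ acts faithfully on it. Theorem \ref{main} now applies to the system induced on $\cO$.

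(ii) Suppose that $X$ has a rational rule. By Proposition \ref{necessary}, we may take $N$ to be a homogeneous space of the group $G$ of $X$. Each $f\in\h$ gives an element of the Lie algebra of $G\times G_0$. Let $\widehat G$ be the smallest closed subgroup whose Lie algebra contains these elements. It projects onto both factors, and it preserves the graph of $J$. So $J$ is an equivariant map between homogeneous spaces of $\widehat G$ of the same dimension. It is therefore a finite unramified covering.

Conversely, a connected finite unramified covering of $\cO$ is a homogeneous space of a finite covering group of $G_0$. The elements of $V^X$ are lifts of fundamental vector fields on $\cO$. Hence $X$ is algebraic, and Theorem \ref{main} applies.

(iii) The centre of $\h$ is constant on $\cO$, and $\cO$ is isomorphic to an adjoint orbit of $[\h,\h]$. Apply Lemma \ref{linear}.
\end{proof}

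When $\h$ is semisimple and identified with its dual, the $J(x_i)$ and their nested brackets are covariants. If the $J(x_i)$ generate $\h$, these brackets supply all the covariants needed in (\ref{formula}).

\section{An obstruction to rational constants of motion}

We now show that both hypotheses of Theorem \ref{LH}(iii) are needed, even for the existence of an invertible numerical rule with any number of particular solutions and constants.

\subsection{Three families of systems}

Fix $r\geq2$. In each of the following systems, the $t$-dependent coefficients are assumed to generate the whole Lie algebra indicated.
\begin{itemize}
\item[(a)] Equation (\ref{SL}), with Lie algebra $\mathfrak{sl}_r\oplus\mathfrak{sl}_r$.
\item[(b)] The Lie--Hamilton system on ${\rm T}^*SL_r=SL_r\times\mathfrak{sl}_r$ with Hamiltonian
\[
h_t=\tr\bigl(p\,g^{-1}A(t)g-pB(t)+C(t)g\bigr),
\]
where $C(t)$ lies in the space ${\rm Mat}_r$ of all $r\times r$ matrices. Its equations are (\ref{SL}) and
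\[
\frac{{\rm d}p}{{\rm d}t}=[B(t),p]-C(t)g+\frac1r\tr(C(t)g)\,1 .
\]
Its Lie--Hamilton algebra is $(\mathfrak{sl}_r\oplus\mathfrak{sl}_r)\ltimes{\rm Mat}_r$, and its momentum map is injective.
\item[(c)] Take the adjoint orbit in $\mathfrak{sl}_{r^2}$ of a nilpotent matrix with $r$ Jordan blocks of size $r$. The system is the lift of ${\rm d}\xi/{\rm d}t=[A(t),\xi]$ to the universal covering of this orbit. It is a Lie--Hamilton system for the lifted Kirillov--Kostant--Souriau structure, and its Lie--Hamilton algebra is the simple algebra $\mathfrak{sl}_{r^2}$.
\end{itemize}
All three systems are transitive and algebraic, with linear groups. By Theorem \ref{main}, they have numerical rational rules.

\begin{lemma}\label{three}
In each case $N=G/H$, where $H$ has a Levi subgroup $M\simeq PGL_r$. Moreover, $N$ is $M$-equivariantly birational to $SL_r\times W$, where $M$ acts by conjugation on $SL_r$ and linearly on the vector space $W$.
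\end{lemma}
\begin{proof}
Let $\mu_r$ denote the group of $r$-th roots of unity. In (a), we have $G=(SL_r\times SL_r)/\mu_r$, the stabiliser of $1$ is $PGL_r$, and $W=0$. In (b), the group is the semidirect product of the previous one with ${\rm Mat}_r$. The stabiliser of $(1,0)$ is $PGL_r\times\C$, and $W=\mathfrak{sl}_r$.

For (c), write matrices as $r\times r$ arrays of $r\times r$ blocks. Let $e$ have identity blocks on the first superdiagonal and zeros elsewhere. Its centraliser in $SL_{r^2}$ consists of the block upper triangular matrices which are constant along each block diagonal and whose diagonal block $a$ satisfies $(\det a)^r=1$. The identity component $Z$ is given by $\det a=1$, and $N=SL_{r^2}/Z$. The kernel of the action is $\mu_r$. So $G=SL_{r^2}/\mu_r$, and $M$ is the image of the diagonally embedded $SL_r$.

Let $Q$ and $L$ be the block upper triangular and block diagonal subgroups of $SL_{r^2}$. The big cell of $SL_{r^2}/Q$ shows that $N$ is $M$-equivariantly birational to $\mathfrak n^-\times Q/Z$, where $\mathfrak n^-$ consists of the strictly lower block triangular matrices. Let $\mathfrak m$ be the space of matrices supported above the first block superdiagonal. The orbit of $e$ under the unipotent radical of $Q$ is $e+\mathfrak m$. Hence the map sending $q\in Q$ to its block diagonal part and to the $\mathfrak m$-component of $qeq^{-1}$ induces an $M$-equivariant isomorphism
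\[
Q/Z\simeq(L/SL_r)\times\mathfrak m.
\]

The class of ${\rm diag}(a_1,\ldots,a_r)$ in $L/SL_r$ is described by $f_j=a_ja_{j+1}^{-1}$, for $1\le j<r$, and $\tau=\det a_r$. The only relation is $\tau^r\prod_j(\det f_j)^j=1$. It says that
\[
\gamma=\tau f_1f_2^2\cdots f_{r-1}^{r-1}
\]
has determinant one. So $(\gamma,f_2,\ldots,f_{r-1},\tau)$ identifies $L/SL_r$ with $SL_r\times GL_r^{r-2}\times\C^*$. The group $M$ conjugates the matrices and fixes $\tau$, which proves the claim.
\end{proof}

\subsection{Computation of the index}

The next lemma is a simple case of the known computation of $SK_1$ for valued division algebras, begun in \cite{Pl76} (see \cite{HW11}). We include its short proof.

\begin{lemma}\label{division}
There is a central division algebra $D$ of degree $r$, over a field $K_0\supset\C$, such that every complex number in $[D^*,D^*]$ is a root of unity of order dividing $\rad(r)$.
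\end{lemma}
\begin{proof}
Write $r=p_1\cdots p_l$ as a product of primes, with repetitions, and let $\zeta_i$ be a primitive $p_i$-th root of unity. Let $R$ be the $\C$-algebra generated by invertible elements $u_i,v_i$, for $1\le i\le l$, where $u_iv_i=\zeta_iv_iu_i$ and all other pairs commute. Order the monomials lexicographically by their exponents. The leading term of a product is the product of the leading terms, so $R$ is a domain.

Its centre is generated by the elements $u_i^{\pm p_i}$ and $v_i^{\pm p_i}$. Inverting the non-zero central elements gives a division algebra $D$ of dimension $r^2$ over its centre $K_0$. The leading term extends to a homomorphism from $D^*$ to the group of monomials with coefficients in $\C^*$, and it is the identity on $\C^*$. Commutators of monomials are products of powers of the $\zeta_i$. The claim follows.
\end{proof}

\begin{theorem}\label{obstruction}
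Let $X$ be one of the systems (a), (b), (c). Then
\[
\iota(X)=\frac{r}{\rad(r)}.
\]
Moreover, $X$ has an invertible numerical rule if and only if $r$ is square-free. In that case $b(X)$ particular solutions suffice.
\end{theorem}
\begin{proof}
{\it Lower bound.} Let $\Phi:N^m\times\C^s\rat N$ be a rational rule, and let $\Sigma$ be a determination of degree $d$. By Lemma \ref{hull}, both are compatible with the action of $M\simeq PGL_r$. Twist them by the $M$-torsor of the algebra $D$ of Lemma \ref{division}. By Lemma \ref{three}, the twisted form of $N$ is birational to $SL_1(D)\times\A^j$ for some $j$. In particular, its $K_0$-points are Zariski-dense.

Over a dense open subset of $N^m\times N$, the restriction of $\widehat\Phi$ to $\Sigma$ is a finite unramified covering of degree $d$. The same holds after twisting. Substitute for $\bx$ a sufficiently general $K_0$-point of the twisted form of $N^m$. We obtain a $K_0$-rational map
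\[
\varphi=(\psi,\psi'):\A^s\rat SL_1(D)\times\A^j
\]
and a dense open subset $U$ of its target with the following property. For each $(g,w)\in U(K_0)$ there are finite extensions $K_i/K_0$, with $\sum_i[K_i:K_0]=d$, and points $k^{(i)}\in K_i^s$ in the domain of $\varphi$, such that $\varphi(k^{(i)})=(g,w)$.

Fix $k^{(0)}\in K_0^s$ in the domain of $\varphi$, and put $g_0=\psi(k^{(0)})$. Apply (S2), over $K_i$, to the restriction of $\psi$ to the line joining $k^{(0)}$ and $k^{(i)}$. It shows that $gg_0^{-1}$ is trivial in $SK_1(D_{K_i})$. By (S3), its class in $SK_1(D)$ is killed by every $[K_i:K_0]$, and hence by $d$. Thus
\begin{equation}\label{killed}
(gg_0^{-1})^d\in[D^*,D^*]
\end{equation}
for every $K_0$-point $g$ of the projection $U'\subset SL_1(D)$ of $U$. Here we use that the fibres of $U\to U'$ are non-empty open subsets of $\A^j$, so they have $K_0$-points.

Let $\zeta\in\C$ be a primitive $r$-th root of unity. It has reduced norm one in $D$. By density, there is a $K_0$-point $g$ such that both $g$ and $\zeta g$ lie in $U'$. Comparing (\ref{killed}) for these two points gives $\zeta^d\in[D^*,D^*]$. By Lemma \ref{division}, $r$ divides $d\rad(r)$. So $r/\rad(r)$ divides $d$.

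{\it Upper bound.} Take $m=b(X)$. By Proposition \ref{dictionary} and Lemma \ref{three}, the twisted form ${}^TN$ is birational to $SL_1(\cA)\times\A^j$, where $\cA$ is a central simple $K$-algebra of degree $r$. For $l\geq1$, define
\begin{gather*}
\varphi_l:\cA^{2l}\times\A^j\rat SL_1(\cA)\times\A^j,\\
\varphi_l(y_1,z_1,\ldots,y_l,z_l,w)=\Bigl(\prod_{i=1}^ly_iz_iy_i^{-1}z_i^{-1},\,w\Bigr).
\end{gather*}
The source of $\varphi_l$ is an affine space over $K$. So $\varphi_l$ defines a numerical rule whenever it is dominant.

Let $K'$ be the function field of the target and $(g,w)$ its generic point. Suppose that $K''/K'$ is a finite extension over which $\cA$ has square-free index. By (S1), $g$ is a product of some number $l$ of commutators in $\cA_{K''}^*$. Hence $\varphi_l$ is dominant and its generic fibre has a $K''$-point. By Proposition \ref{dictionary}, the corresponding rule has a determination whose degree divides $[K'':K']$. If $r$ is square-free, we take $K''=K'$ and obtain an invertible rule.

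For general $r$, fix a prime $p$ and write $v_p$ for the $p$-adic valuation. Let $K_1/K'$ be a splitting field of $\cA_{K'}$ whose degree divides $r$, and put $a=v_p([K_1:K'])$. If $a=0$, take $K''=K_1$. If $a>0$, let $\Gamma$ be the Galois group of the normal closure of $K_1/K'$, and let $\Pi_1$ be a Sylow $p$-subgroup of the subgroup fixing $K_1$. It has index $p^a$ in a Sylow $p$-subgroup of $\Gamma$. So it has index $p$ in some $p$-subgroup $\Pi$, and we take for $K''$ the fixed field of $\Pi$.

In both cases $\cA_{K''}$ has index $1$ or $p$, and
\[
v_p([K'':K'])\leq\max(v_p(r)-1,0).
\]
As $p$ was arbitrary, $\iota(X)$ divides $r/\rad(r)$. Together with the lower bound, this proves the theorem.
\end{proof}

\begin{corollary}\label{nogo}
Suppose that $r$ is not square-free. Then the systems (a), (b), (c) have no one-to-one rational rule. In particular, for no $m$ do there exist rational constants of motion $F_1,\ldots,F_n$ on $N^m\times N$ such that the equations $F_a(\bx,x)=k_a$ can be solved rationally for $x$.
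\end{corollary}
\begin{proof}
For a one-to-one rule, $P$ is birational to $N$, which is a rational variety by Lemma \ref{three}. So the rule can be made numerical, and it is invertible. This contradicts Theorem \ref{obstruction}. A rational solution of the equations $F_a(\bx,x)=k_a$ would be such a rule.
\end{proof}

The first case is $r=4$, where (\ref{SL}) is a system of dimension $15$. The corollary covers the constants of motion obtained from Casimir functions, as well as any other rational ones.

\section{Applications}

We first return to the three systems for which superposition rules were derived in \cite{BCHLS}, and then consider the primitive systems of \cite{SW84}.

The first three have $\h$ equal to a form of $\mathfrak{sl}_2$, so one formula covers them. Let $\langle\cdot,\cdot\rangle$ be the bilinear form on $\h^*$ associated with the quadratic Casimir function. Define an invariant cross product by $\langle\xi\times\eta,\theta\rangle=\det(\xi,\eta,\theta)$. For two generic particular solutions, put $\xi_i=J(x_i)$. The covariants $\xi_1$, $\xi_2$ and $\xi_1\times\xi_2$ form a basis of $\h^*$. Set
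\begin{equation}\label{stereo}
J(x)=\xi_1-2\,\frac{\langle\xi_1,w\rangle}{\langle w,w\rangle}\,w,\qquad w=\xi_1+k_1\xi_2+k_2\,\xi_1\times\xi_2 .
\end{equation}
This is the stereographic parametrisation of the quadric $\cO$ from $\xi_1$, and it is equivariant. It is one-to-one, since $w$ is proportional to $J(x)-\xi_1$. So (\ref{stereo}) realises Theorem \ref{LH}(iii) on $\cO$, with real coefficients.

\subsection{Second-order Kummer--Schwarz equations}

In the Hamiltonian form used in \cite{BCHLS}, the momentum map has components
\[
h_1=\frac4x,\qquad h_2=xp,\qquad h_3=\frac14\left(p^2x^3+b_0x\right).
\]
It is birational onto the quadric $h_1h_3-h_2^2=b_0$, with inverse $x=4/h_1$ and $p=h_1h_2/4$. So (\ref{stereo}) is a one-to-one rational rule for $(x,p)$ with two particular solutions. The square roots in the rule of \cite{BCHLS} are due only to the choice of constants of motion.

\subsection{A system with trigonometric nonlinearities}

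The last example of \cite{BCHLS} has Lie--Hamilton algebra $\mathfrak{su}(2)$, spanned by
\[
h_1=-\sqrt{1-x^2}\cos p,\qquad h_2=-\sqrt{1-x^2}\sin p,\qquad h_3=x.
\]
In these variables it is an algebraic system on the unit sphere. Formula (\ref{stereo}), with the Euclidean scalar and cross products, gives $h_1,h_2,h_3$ for the general solution, and hence $x$ and $p$. The quartic equation met in \cite{BCHLS} need not be solved.

\subsection{Smorodinsky--Winternitz systems}

Consider $\dot x=p$ and $\dot p=-\omega^2(t)x+\kappa/x^3$, with $\omega^2(t)$ non-constant. Here
\[
h_1=\frac{x^2}2,\qquad h_2=-\frac{xp}2,\qquad h_3=\frac12\Bigl(p^2+\frac\kappa{x^2}\Bigr),\qquad h_1h_3-h_2^2=\frac\kappa4,
\]
and $J$ has degree two. Formula (\ref{stereo}) gives $x^2$ and $xp$ rationally, so one square root is enough.

For $\kappa\neq0$, the smooth complex affine quadric $\cO$ is simply connected, so $J$ is ramified. By Theorem \ref{LH}(ii), the square root cannot be removed, however many particular solutions are used. For $\kappa=0$, the map $J$ is the unramified double covering of the punctured cone, and the system is linear.

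\subsection{Primitive systems and generalised Riccati equations}

Let a simple algebraic group $G$ act primitively on $N$, and let $V^X=\g$. Burness, Guralnick and Saxl \cite{BGS17} computed $b(X)$ in almost all cases. They proved that it is at most six, except for actions of classical groups on orbits of subspaces. By Theorem \ref{main}, all the systems outside this exception have a rational superposition rule with at most six particular solutions.

On flag varieties, Lemma \ref{linear} makes the rule one-to-one. This extends the five-solution rule for square matrix Riccati equations \cite{HWA83} to the Riccati-type equations on every flag variety. For example, the values in \cite{BGS17} show that the $27$-dimensional system on $E_7/P_7$ has a one-to-one rational rule with six particular solutions. The $57$-dimensional system on $E_8/P_8$ has one with five. Neither number can be lowered.

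\section{Conclusions and outlook}

For transitive systems, a rational superposition rule exists exactly when the system is algebraic. For linear groups it is given by (\ref{formula}), with the optimal number of particular solutions. Recovering its constants rationally is a strictly stronger requirement. This is always possible on flag varieties and on coadjoint orbits of reductive Lie algebras. It can fail on other coadjoint orbits, and on coverings of the orbits of simple Lie algebras.

Two questions remain. For square-free $r\geq5$, we have not decided whether (\ref{SL}) has a one-to-one rule. By Proposition \ref{dictionary}, this is the rationality problem for $SL_1(\cA)$ with $\cA$ generic. Also, Theorem \ref{special} classifies groups, and it does not say which individual intransitive systems with a non-special group have a rational rule.

\appendix
\section*{Appendix}

We prove Lemma \ref{flow}. Fix $t$ and shrink $N$ so that it is smooth and $X_t$ is regular. Let $\phi_s$ be the local flow of $X_t$. Choose $\bx$ such that $\Phi_\bx=\Phi(\bx;\cdot)$ is dominant. Shrink $P$ so that it is smooth and $\{\bx\}\times P$ lies in the domain of $\Phi$. Consider the algebraic set
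\[
R=\{(k,k')\in P\times P\mid\Phi_\bx(k)=\Phi_\bx(k')\}.
\]
Take a relatively compact open set $P_0\subset P$ such that $P_0\times P_0$ meets each of the finitely many irreducible components of $R$. Take also a connected, relatively compact open set $\Omega\subset N$ containing $x_1,\ldots,x_m$ and the closure of $\Phi_\bx(P_0)$.

For small $s$, the map $\phi_s$ is defined on $\Omega$. By Definition \ref{rule}(i) and the uniqueness of solutions,
\begin{equation}\label{commute}
\Phi(\phi_s\mathbf z;k)=\phi_s\Phi(\mathbf z;k)
\end{equation}
for $\mathbf z$ near $\bx$ and $k\in P_0$. Hence $\Phi_{\phi_s\bx}(k)=\Phi_{\phi_s\bx}(k')$ on $R\cap(P_0\times P_0)$. This set is Zariski-dense in $R$, so the equality holds on $R$ wherever both sides are defined.

In characteristic zero, a rational map that is constant on the generic fibres of a dominant map factors through it. Therefore
\[
\Phi_{\phi_s\bx}=g_s\circ\Phi_\bx
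\]
for a rational map $g_s:N\rat N$. By (\ref{commute}), $g_s$ agrees with $\phi_s$ on a non-empty open subset of $\Omega$. By the identity theorem, it does so on all of $\Omega$.

For small $s$, the relation $\phi_s\circ\phi_{-s}={\rm id}$ holds on a non-empty open set, so $g_s$ is birational with inverse $g_{-s}$. Finally, (\ref{commute}) shows that the rational identity $\Phi(g_s\mathbf z;k)=g_s\Phi(\mathbf z;k)$ holds on a non-empty open set, and hence identically. Thus $g_s\in\cB$. \qed

\end{document}
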